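# The sandwich state of Onsager vortices on a sphere is an entropy saddle at every energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the microcanonical mean-field theory of neutral point vortices on a sphere. At zero angular momentum, the axisymmetric sandwich state has been identified as the state of maximum entropy. We prove that it is not even a local maximum, at any energy $E$. The same holds for every nonuniform stationary state with axial and equatorial symmetry. We then determine the global maximum at low energies without assuming any symmetry. At zero angular momentum it is the quadrupole state, unique up to rotations, whose entropy exceeds that of the sandwich state by $\frac{25}{21021}(12\pi E)^3+O(E^4)$. A small angular momentum deforms the quadrupole, and axial symmetry is recovered at $L_c\simeq 60\pi E/\sqrt{1001}$. All results are analytical.

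## I. Introduction

Point vortices in a bounded region gather into like-signed clusters when their energy is large [1]. The clusters are described by the mean-field theory of Joyce and Montgomery [2] and have been observed in planar condensates [3]. Ultracold atomic bubbles [4] raise the question of which cluster pattern is selected on a sphere.

At zero angular momentum the largest available scale consists of five degenerate harmonics of degree two, and the linearized theory does not choose among them [5]. Four-vortex patterns appear in simulations of superfluid shells [6] and of Euler flows [7]. For the related Miller–Robert–Sommeria entropy, equilibria have been studied perturbatively [8] and computed numerically [9,10]. For the sinh-Poisson equation on a sphere, tetrahedral solutions have been analyzed near their bifurcation point [11].

Chen and Yu [12] treated the two-species point-vortex problem. They compared the quadrupole state with the *sandwich state*, in which one species occupies both polar caps and the other an equatorial band. They concluded that the sandwich state maximizes the entropy at zero angular momentum. Their evidence was a low-energy entropy difference of order $E^2$, approximate high-energy profiles, and Monte Carlo runs started near each candidate.

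In this paper we correct that conclusion and replace it by two proved statements. At low energies we find the global maximizers over all vortex distributions, for zero and for small angular momentum (Result 1). The degeneracy is lifted only at order $E^3$, in favor of the quadrupole. At arbitrary energies we show that the sandwich state gains entropy under a deformation with azimuthal number $m=2$ (Result 2). This second proof involves no expansion. It compares the band and the cap at latitudes that carry equal circulation.

## II. Mean-field theory of vortices on a sphere

We use the units and the variational problem of Ref. [12]. On the unit sphere, with points $\mathbf r=(r_1,r_2,r_3)$ and angles $(\theta,\phi)$, the densities $n_\pm\ge0$ satisfy $\int n_\pm\,d\Omega=1$. The vorticity is $\sigma=n_+-n_-$, and the stream function solves $-\nabla^2\psi=\sigma$. The entropy, energy and angular momentum are

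$$
S=-\int\sum_\pm n_\pm\log n_\pm\,d\Omega,\qquad E=\frac12\int\sigma\psi\,d\Omega,\qquad \mathbf L=\int\sigma\,\mathbf r\,d\Omega. \tag{1}
$$

The uniform state has entropy $S_0=2\log4\pi$. A *maximizer* is a pair $n_\pm$ with the largest $S$ among all pairs with the given $E$ and $\mathbf L$. A *stationary state* is a smooth solution of

$$
n_\pm=\exp(\mp\beta\psi\mp\boldsymbol\alpha\cdot\mathbf r+\gamma_\pm). \tag{2}
$$

We call a state *zonal* if it depends only on $\theta$, and *symmetric zonal* if it is also invariant under $\theta\to\pi-\theta$. A symmetric zonal stationary state has $\mathbf L=0$ and is rotation free, $\boldsymbol\alpha=0$. It is a *sandwich state* if its vorticity is strictly monotone from the equator to the pole.

## III. Clustered states at low energies

Let $\langle\cdot\rangle$ denote the average over the sphere. Up to rotation and sign, every degree-two harmonic $Y$ with $\langle Y^2\rangle=1$ is one of

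$$
Y_\chi=\sqrt5\cos\chi\,P_2(\cos\theta)+\frac{\sqrt{15}}2\sin\chi\,\sin^2\theta\cos2\phi,\qquad 0\le\chi\le\frac\pi6. \tag{3}
$$

The sandwich shape is $\chi=0$. The quadrupole shape is $\chi=\pi/6$, a rotated copy of $\sqrt{15}\,r_1r_2$. We define

$$
L_c=\frac{60\pi}{\sqrt{1001}}\,E\approx5.96\,E.
$$

**Result 1.** *Fix $t\ge0$, and let $\mathbf L$ lie along the polar axis with $|\mathbf L|=tL_c$. Maximizers exist for all small $E>0$. Up to a rotation preserving $\mathbf L$, each of them satisfies*

$$
\sigma=\pm\sqrt{3E/\pi}\,\big[Y_\chi+o(1)\big],\qquad \sin^22\chi=\tfrac34\max(1-t^2,0), \tag{4}
$$

*uniformly on the sphere as $E\to0$. For $t>1$ and small $E$ there are exactly two maximizers, and both are zonal. For $t=0$ and small $E$ the maximizer is unique up to rotations. It is the rotation-free quadrupole state, and*

$$
S_{\rm quadrupole}=S_0-12\pi E-\frac{(12\pi E)^2}{14}-\frac{263}{98098}(12\pi E)^3+O(E^4), \tag{5}
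$$

$$
S_{\rm quadrupole}-S_{\rm sandwich}=\frac{25}{21021}(12\pi E)^3+O(E^4). \tag{6}
$$

*Here the sandwich state is the one that bifurcates from the uniform state.*

### A. Reduction to the degree-two mode

Put $f_\pm=4\pi n_\pm$, $s=(f_+-f_-)/2=2\pi\sigma$, and

$$
I=S_0-S=\langle f_+\log f_++f_-\log f_-\rangle .
$$

If $s_\ell$ is the degree-$\ell$ part of $s$, the constraints read

$$
s_1=\tfrac32\mathbf L\cdot\mathbf r,\qquad \sum_{\ell\ge2}\frac{6\langle s_\ell^2\rangle}{\ell(\ell+1)}=12\pi E-\tfrac94|\mathbf L|^2\equiv\varepsilon^2. \tag{7}
$$

The vector $\mathbf l=3\mathbf L/(2\varepsilon^2)$ stays bounded, and its length $l$ tends to $15t/(2\sqrt{1001})$ as $E\to0$.

Appendix A shows that maximizers exist, are continuous, and obey $s=\varepsilon Y+O(\varepsilon^2)$ uniformly for some normalized degree-two harmonic $Y$. A local expansion therefore captures all global maximizers.

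For given small $s$, the strictly convex functional $I$ is minimized by $f_\pm=\sqrt{c^2+s^2}\pm s$, with the constant $c$ fixed by normalization. The minimum is

$$
I[s]=\max_{c>0}\Big\{2\log c+2+2\big\langle s\,\mathrm{arsinh}(s/c)-\sqrt{c^2+s^2}\big\rangle\Big\}.
$$

It is even in $s$ and analytic for small $\|s\|_\infty$. With $m_j=\langle s^j\rangle$ we have $c=1-m_2/2+\cdots$ and

$$
I[s]=m_2+\frac{m_2^2}4-\frac{m_4}{12}+\frac{m_6}{40}-\frac{m_2m_4}8+\frac{m_2^3}6+O(\|s\|_\infty^8). \tag{8}
$$

We solve the constraints (7) by writing

$$
s=\varepsilon\,(\rho Y+\varepsilon\,\mathbf l\cdot\mathbf r+h),\qquad \rho^2=1-6\langle h(-\nabla^2)^{-1}h\rangle .
$$

Here $h$ lies in the space $X$ of continuous functions with no components of degree $\ell\le2$. Then

$$
I/\varepsilon^2=1+\langle h\mathcal Ah\rangle+\varepsilon^2\mathcal N(\varepsilon,Y,\mathbf l,h),\qquad \mathcal A=1-6(-\nabla^2)^{-1}.
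$$

The operator $\mathcal A$ is invertible on $X$ and satisfies $\mathcal A\ge1/2$ in $L^2$. On a small ball in $X$, the $L^2$ gradient of $\mathcal N$ is a smooth map into $X$, and its Hessian is bounded in $L^2$.

For small $\varepsilon$, $I$ is thus strictly convex in $h$ on this ball. By the implicit function theorem it has a unique minimum $h(\varepsilon,Y,\mathbf l)$, which depends smoothly on its arguments. The remaining problem is to minimize a smooth function of $Y$ on the unit sphere of degree-two harmonics. This reduced function is even in $\varepsilon$, as one sees from the symmetries $s\to-s$ and $\mathbf r\to-\mathbf r$.

### B. The entropy to sixth order

The leading terms of $I/\varepsilon^2$ that contain $h$ are $\langle h\mathcal Ah\rangle-\frac13\varepsilon^2\langle Y^3h\rangle$. Hence

$$
h=\frac{\varepsilon^2}6\Big[\frac{10}7(Y^3)_4+\frac76(Y^3)_6\Big]+O(\varepsilon^3).
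$$

With $T_\ell=\langle[(Y^3)_\ell]^2\rangle$, Eq. (8) becomes

$$
\begin{aligned}
I={}&\varepsilon^2+\Big(\frac14-\frac{\langle Y^4\rangle}{12}+\frac{l^2}3\Big)\varepsilon^4\\
&+\Big[\frac{\langle Y^6\rangle}{40}-\frac{5T_4}{126}-\frac{7T_6}{216}-\frac{\langle Y^4\rangle}8+\frac{1+l^2}6-\frac{\langle Y^2(\mathbf l\cdot\mathbf r)^2\rangle}2\Big]\varepsilon^6+O(\varepsilon^8).
\end{aligned} \tag{9}
$$

Write $Y=\mathbf r\cdot Q\mathbf r$ with $Q$ symmetric and traceless. As in the Landau theory of nematics [13], the polynomial invariants of $Q$ are generated by $\mathrm{tr}\,Q^2=15/2$ and $\mathrm{tr}\,Q^3\propto\cos3\chi$.

The only quartic invariant is $(\mathrm{tr}\,Q^2)^2$, so $\langle Y^4\rangle=15/7$ for every shape. In particular, the entropy difference of order $E^2$ reported in Ref. [12] cannot occur.

Inserting the sixth-order averages from Appendix B gives

$$
I=\varepsilon^2+\Big(\frac1{14}+\frac{l^2}3\Big)\varepsilon^4+\Big(\frac{263}{98098}+\frac{2l^2}{21}+\mathcal F\Big)\varepsilon^6+O(\varepsilon^8), \tag{10}
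$$

$$
\mathcal F=\frac{25}{21021}\cos^23\chi-\frac4{105}|Q\mathbf l|^2. \tag{11}
$$

The remainder is uniform in $Y$, together with its derivatives in $Y$.

### C. Zero angular momentum: the quadrupole state

For $\mathbf l=0$ the reduced function depends only on $\chi$. It is exactly symmetric under $\chi\to\pi/3-\chi$, because $-Y_\chi$ is a rotated copy of $Y_{\pi/3-\chi}$. So $\chi=\pi/6$ is a critical point for every small $\varepsilon$.

It is also the unique, nondegenerate minimum of $\cos^23\chi$ on $[0,\pi/6]$. By the $C^2$ control of the remainder, it is the only minimum of the reduced function there. This proves uniqueness up to rotations and Eq. (5). Uniqueness of $h$ makes the state even under $\mathbf r\to-\mathbf r$, so $\boldsymbol\alpha=0$.

The point $\chi=0$ is critical by axial symmetry and gives the sandwich state. Equation (6) follows from Eq. (11). Among all degree-two shapes, the sandwich has the *lowest* entropy.

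### D. Small angular momentum: recovery of axial symmetry

The eigenvalues of $Q$ are $\pm\sqrt5\cos(\chi+2\pi j/3)$, $j=0,1,2$. For $t>0$, $\mathcal F$ is lowest when $\mathbf L$ lies along an eigenvector whose eigenvalue has the largest modulus, $\sqrt5\cos\chi$. In the limit $E\to0$ this gives

$$
\mathcal F=\frac{25}{21021}\big(\cos^23\chi-9t^2\cos^2\chi\big).
$$

In the variable $\xi=\cos^2\chi\in[3/4,1]$ the bracket is $\xi(4\xi-3)^2-9t^2\xi$. It is strictly convex, with derivative $3(4\cos^22\chi-1-3t^2)$. Its minimum is the value of $\chi$ in Eq. (4), and compactness gives the convergence stated there.

For $t>1$ the only minima are $\pm Y_0$, and they are nondegenerate. In the shape directions, the second derivative of the bracket is $18(t^2-1)>0$. A tilt by an angle $\vartheta$ gives $|Q\mathbf l|^2=5l^2(1-\frac34\sin^2\vartheta)$, which also raises $\mathcal F$ at second order.

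For small $\varepsilon$ there is therefore exactly one minimum near each of $\pm Y_0$. Being unique, it is invariant under rotations about $\mathbf L$. The symmetry $s(\mathbf r)\to-s(-\mathbf r)$ exchanges the two, so their entropies agree. This completes the proof of Result 1.

## IV. The sandwich state at arbitrary energies

**Result 2.** *Let $n_\pm$ be a symmetric zonal stationary state with any energy $E>0$. There is a smooth curve of positive normalized densities through it, with the same $E$ and with $\mathbf L=0$, along which $S''(0)>0$. Hence it is not a local maximum of the entropy. For a sandwich state, the tangent to the curve can be chosen proportional to $\cos2\phi$.*

### A. Second variation of the entropy

If $\beta\ge0$, then $\sigma$ is a nonincreasing function of $\psi$ with zero mean, which forces $E\le0$. So $\beta<0$. We can then write $|\beta|n_\pm=\frac12\lambda e^{\pm u}$, where $\lambda>0$ and $u$ equals $|\beta|\psi$ plus a constant. It satisfies

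$$
-\nabla^2u=p,\qquad p=\lambda\sinh u,\qquad V\equiv\lambda\cosh u. \tag{12}
$$

Consider $\delta n_\pm=\pm n_\pm\Phi$, where $\Phi$ is smooth and proportional to $\cos m\phi$ with $m\ge1$. Normalization and energy are preserved to first order. So is $\mathbf L$, automatically if $m\ge2$ and under one linear condition if $m=1$.

The constraints have independent differentials, since $1,r_1,r_2,r_3,\psi$ are linearly independent. Any such variation is therefore tangent to a smooth curve that satisfies them exactly. Along this curve, $S''(0)$ is the second variation of $S-\beta E$:

$$
|\beta|\,S''(0)=\int V\Phi\,(-\nabla^2)^{-1}(V\Phi)\,d\Omega-\int V\Phi^2\,d\Omega .
$$

By the Cauchy–Schwarz inequality, the first term is at least $(\int V\Phi^2)^2/\int|\nabla\Phi|^2$. Thus $S''(0)>0$ whenever

$$
\int\big(|\nabla\Phi|^2-V\Phi^2\big)\,d\Omega<0. \tag{13}
$$

Let $x=\cos\theta$, $w=1-x^2$ and $v=u'$, where primes now denote $d/dx$. By rotational invariance, $\sqrt w\,v\cos\phi$ is a zero mode of $-\nabla^2-V$. Sturm's theorem then shows that the number of negative eigenvalues in the $\cos\phi$ sector equals the number of zeros of $v$ in $(-1,1)$.

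The function $v$ is odd. If it has a zero in $(0,1)$, there are at least three negative eigenvalues. We can then satisfy both Eq. (13) and the linear condition, and Result 2 follows.

The remaining case is the sandwich state. Exchanging the species if necessary, we take $v>0$ on $(0,1)$. For $\Phi=w\,g(x)\cos2\phi$, the integral in Eq. (13) equals $\pi\int_{-1}^1w^2g\,\mathcal Lg\,dx$, where

$$
\mathcal Lg=-wg''+6xg'+(6-V)g.
$$

We must show that $\mathcal L$ has a negative eigenvalue.

### B. The band and the cap

Let $k=wv$, which is proportional to the circulation along the latitude $x$. Equation (12) gives

$$
k'=-p,\qquad p'=Vv,\qquad V'=pv,\qquad k(0)=k(1)=0. \tag{14}
$$

The function $p$ increases on $[0,1]$ and has zero mean, so it has one simple zero $x_0$. Also $v'(0)=-p(0)>0$ and $v(1)=p(1)/2>0$.

Thus $k$ rises from $0$ to $K=k(x_0)$ on the *band* $[0,x_0]$, and falls back to $0$ on the *cap* $[x_0,1]$. Each value $0<k<K$ is taken once in each region. Subscripts 1 and 2 will denote values at the band point and the cap point with the same $k$. Define

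$$
q=wp,\qquad z=wp^2/V,\qquad a=w^2|p|,\qquad \varrho(k)=a_2/a_1 .
$$

Appendix C proves that, for $0<k<K$,

$$
K<4,\qquad z_2<z_1,\qquad q_2^2<q_1^2,\qquad d\varrho/dk>0. \tag{15}
$$

Because the zero of $p$ is simple, $p_2/|p_1|$ and $\varrho$ tend to 1 as $k\to K$.

### C. Consequences of assuming stability

Suppose that $\mathcal L$ has no negative eigenvalue. It is the zonal part of the operator $-\nabla^2+6-V$ on the six-dimensional sphere. There is therefore a smooth even function $g>0$ on $[-1,1]$ with

$$
\mathcal Lg=\nu,\qquad \nu\ge0\ \text{a constant}. \tag{16}
$$

Indeed, we take the ground state if the lowest eigenvalue is zero, and $\mathcal L^{-1}1$ otherwise.

Equations (14) and (16) give

$$
\Big\{xwkg'-\big[(1+3x^2)k-xwp\big]g\Big\}'=2pg-\nu xk.
$$

The expression in braces vanishes at $x=0$ and $x=1$. Hence

$$
\int_0^1pg\,dx\ge0. \tag{17}
$$

We will derive the opposite strict inequality.

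Introduce $\omega=wg'/v$ and $b=k^2\omega'$. Both are smooth on $[0,1]$, and $\omega(1)=b(0)=b(1)=0$. Since $k''=-Vk/w$, we have $b'=k[(w^2g')''+Vwg']$. Differentiating Eq. (16) gives

$$
wg'''-8xg''+(V-12)g'=-pvg .
$$

Combining the two, and using $kg'=v^2\omega$, we obtain

$$
b'=8kg'+k^2k'g=v^2(8\omega-w^2pg). \tag{18}
$$

We test this equation against functions $R(k)$, which take equal values at paired points. For such a function and a constant $C$, set

$$
G(k)=\frac1k\int_0^kj^2R(j)\,dj,\qquad \mathcal B=Rb-k^2R'\omega-k(C+G)g.
$$

In either region, Eq. (18) yields

$$
\mathcal B'=Cpg-\omega\big[(k^2R')'-v^2(8R-C-G)\big]. \tag{19}
$$

The chain rule and Eq. (14) give, with $R_k=dR/dk$,

$$
\frac{(k^2R')'}{v^2}=q^2\Big[\frac{(k^2R_k)_k}{k^2}-\frac{kR_k}{z}\Big]. \tag{20}
$$

### D. Signs in the band

We first show that $\omega(x_0)<0$. Take $C=0$, and let $R$ solve $(k^2R')'=v^2(8R-G)$ on the band, with $R=1$ and $k^2R'=0$ at $x=0$. Integrated twice, this is a linear Volterra equation with a bounded kernel, so it has a unique solution on $[0,x_0]$.

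As long as $R$ increases, $G\le k^2R/3\le16R/3$. By continuation, $8R-G>0$ and $R'>0$ throughout $(0,x_0]$. Equation (19) shows that $\mathcal B=0$ on the band.

Now use the same function $R(k)$ on the cap. By Eqs. (20) and (15),

$$
\frac{(k^2R')'}{v^2}-(8R-G)=-\Big(1-\frac{q_2^2}{q_1^2}\Big)(8R-G)-q_2^2\,kR_k\Big(\frac1{z_2}-\frac1{z_1}\Big)<0.
$$

So $\mathcal B'$ has the sign of $\omega$ on the cap.

Suppose that $\omega(x_0)\ge0$. On the cap, $b'=v^2(8\omega-ag)$. This excludes a negative interior minimum of $\omega$, and it also excludes $\omega\equiv0$. Hence $\omega\ge0$ on the cap, and $\mathcal B(x_0^+)<\mathcal B(1)=0$. On the other hand, $R'(x_0^+)=-R'(x_0^-)$, so

$$
\mathcal B(x_0^+)=2K^2R'(x_0^-)\,\omega(x_0)\ge0.
$$

This contradiction proves $\omega(x_0)<0$. Three further signs follow.

1. On the band, $b'=v^2(8\omega+ag)$. Suppose $\omega$ had a nonnegative maximum at a point of $[0,x_0)$. Then $b$ would vanish there and be positive just to its right, which is impossible. So $\omega<0$ on the band, and $g$ decreases there.

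2. If $b(x_0)\le0$, then $b'<0$ on the cap for as long as $\omega<0$. Both $b$ and $\omega$ would stay negative, contradicting $\omega(1)=0$. So $b(x_0)>0$.

3. Suppose $b<0$ on a maximal subinterval of the band. Then $b$ vanishes at both ends of it, while $\omega$, $a$ and $g$ all decrease on it. Thus $b'/v^2=8\omega+ag$ decreases. But a negative function that vanishes at both ends must fall before it rises, so this is impossible.

We conclude that

$$
\omega<0,\qquad \omega'\ge0\qquad\text{on the band.} \tag{21}
$$

### E. The contradiction

We now take $C=1$ and choose $R$ to solve, on the cap,

$$
(k^2R')'=v^2(8R-1-G),\qquad k^2R'=0\ \text{ at } x=x_0 \text{ and } x=1. \tag{22}
$$

To construct it, first replace $1+G$ by a given bounded continuous function $F$. The Lax–Milgram theorem gives a unique finite-energy solution, and the maximum principle gives $\inf F\le8R\le\sup F$.

If $F$ is nonincreasing in $x$, so is $R$. Otherwise, on a maximal interval where $k^2R'>0$, the function $(k^2R')'/v^2=8R-F$ would increase. That is impossible for a positive function $k^2R'$ vanishing at both ends.

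Next, $G=k^2\int_0^1y^2R(yk)\,dy$ is nonnegative and nondecreasing in $k$ whenever $R$ is, and $\|G\|_\infty\le\frac{16}3\|R\|_\infty$. Iterating with $F=1+G$ is therefore a contraction, with constant $2/3$, on the bounded continuous functions that are nonnegative and nondecreasing in $k$.

The fixed point solves Eq. (22). It is not constant, since a constant $R\ge1/8$ gives a nonconstant $G$. Consequently

$$
J(k)\equiv-k^2R'\big|_{\rm cap}=k^2p_2R_k
$$

is nonnegative, is not identically zero, and vanishes at $k=0$ and $k=K$. On the cap, Eq. (19) reduces to $\mathcal B'=pg$.

Transfer $R(k)$ and $J(k)$ to the band. Equation (22) says that $a_2J_k=k^2(8R-1-G)$. On the band we therefore have

$$
\varrho J'=v^2(8R-1-G),\qquad k^2R'=\frac{|p_1|}{p_2}J.
$$

Define there $\widetilde{\mathcal B}=Rb-\varrho J\omega-k(1+G)g$. Using Eq. (18) and $\varrho=(|p_1|/p_2)\,q_2^2/q_1^2$, we find

$$
\widetilde{\mathcal B}'=pg+J\,\Xi,\qquad \Xi=\frac{|p_1|}{p_2}\Big(1-\frac{q_2^2}{q_1^2}\Big)\omega'-\varrho'\omega. \tag{23}
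$$

By Eqs. (15) and (21), $\Xi>0$ inside the band.

Finally, $\widetilde{\mathcal B}(0)=\mathcal B(1)=0$. Also $\widetilde{\mathcal B}(x_0)=\mathcal B(x_0)$, because $J(K)=0$. Integrating over both regions gives

$$
\int_0^1pg\,dx=-\int_0^{x_0}J\,\Xi\,dx<0.
$$

This contradicts Eq. (17). Hence $\mathcal L$ has a negative eigenvalue, and Result 2 is proved.

## V. Conclusion and discussion

At zero angular momentum, no nonuniform symmetric zonal stationary state is a local entropy maximum. In particular, the sandwich state is a saddle at every energy. At low energies the global maximum is the quadrupole, which is the pattern reported in Ref. [6]. As $E\to0$, its shape changes continuously with $|\mathbf L|/E$ and becomes axisymmetric at $|\mathbf L|=L_c$.

The gap (6) is very small. For 500 vortices of each sign at $E=0.01$, its leading term amounts to a total entropy difference of about $0.03$. Sampling at that size is therefore unlikely to separate the two states.

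Both results concern the mean-field entropy, and neither addresses dynamical stability. Result 1 is asymptotic and gives no explicit energy range. Result 2 excludes the sandwich state at moderate and high energies, but does not identify the maximizer there.

## Appendix A: Maximizers at low energies

We use Trudinger's inequality [14]: there are $c_1,c_2>0$ such that $\langle e^{c_1U^2}\rangle\le c_2$ whenever $\langle U\rangle=0$ and $\langle|\nabla U|^2\rangle\le1$. It implies that the embedding $L\log L\subset H^{-1}$ is compact.

The trial pair $1\pm(s_1+\varepsilon Y)$ is admissible and has $I=\varepsilon^2+O(\varepsilon^4)$. A minimizing sequence for $I$ has a subsequence that converges weakly in $L^1$. Along it $E$ and $\mathbf L$ converge, and $I$ is lower semicontinuous. So a maximizer $f_\pm$ exists, and $I[f]\le\varepsilon^2+O(\varepsilon^4)$.

For any maximizer, let $\Psi=(-\nabla^2)^{-1}(s-s_1)$, so that $\langle s\Psi\rangle=\langle|\nabla\Psi|^2\rangle=\varepsilon^2/6$. For $U\in H^1$ define

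$$
D(U)=2\langle sU\rangle-\log\langle e^U\rangle-\log\langle e^{-U}\rangle,\qquad f^U_\pm=\frac{e^{\pm U}}{\langle e^{\pm U}\rangle}.
$$

The difference $I[f]-D(U)$ is the relative entropy of $f$ with respect to $f^U$. It is nonnegative and vanishes only if $f=f^U$.

If $U$ has zero mean and $H^1$ norm $O(\varepsilon)$, the cubic terms cancel and Trudinger's inequality gives

$$
D(U)=2\langle sU\rangle-\langle U^2\rangle+O(\varepsilon^4).
$$

Taking $U=6\Psi$ shows that $\langle|\nabla\Psi|^2\rangle-6\langle\Psi^2\rangle=O(\varepsilon^4)$. Since $\Psi$ contains only degrees $\ell\ge2$, it follows that $6\Psi=\varepsilon Y+O(\varepsilon^2)$ in $H^1$ for some normalized $Y$.

We next linearize the energy constraint, a device taken from Ref. [15]. For $U=6A_0\Psi+\mathbf A\cdot\mathbf r$ with $|A_0|\le2$ and $|\mathbf A|\le\varepsilon$,

$$
D(U)=\varepsilon^2-\varepsilon^2(A_0-1)^2-\tfrac13|\mathbf A|^2+\mathbf A\cdot\mathbf L+O(\varepsilon^4).
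$$

Since $\mathbf L=O(\varepsilon^2)$, $D$ has an interior maximum with $A_0=1+O(\varepsilon)$ and $\mathbf A=O(\varepsilon^2)$. At this point $f^U$ has the same $\mathbf L$ and the same $\langle s\Psi\rangle$ as $f$. Hence $I[f^U]=D(U)=\varepsilon^2+O(\varepsilon^4)$. By the Cauchy–Schwarz inequality, the energy of $f^U$ is at least $E$.

The pair $1\pm s_1$ has the same $\mathbf L$, energy below $E$, and $I=O(\varepsilon^4)$. The segment joining it to $f^U$ therefore contains an admissible pair, and by convexity that pair has $I\le I[f^U]$. Thus $I[f]\le D(U)$, which forces $f=f^U$.

It follows that $s=\varepsilon Y+O(\varepsilon^2)$ in $L^2$. Then $6\Psi=\varepsilon Y+O(\varepsilon^2)$ in $H^2$, and hence uniformly. Substituting into $f^U$ gives the uniform estimate used in Sec. III A.

## Appendix B: Sixth-order averages

The quantities $\langle Y^6\rangle$, $T_4$ and $T_6$ are invariants of degree six in $Q$. They are therefore affine functions of $\cos^23\chi$, and it suffices to evaluate them for two shapes.

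For the sandwich $Y=\sqrt5P_2$ we use

$$
P_2^3=\tfrac2{35}+\tfrac37P_2+\tfrac{108}{385}P_4+\tfrac{18}{77}P_6 .
$$

For the quadrupole $Y=\sqrt{15}\,r_1r_2$, the parts of $(r_1r_2)^3$ of degrees 0, 2 and 4 are $0$, $\frac17r_1r_2$ and $\frac3{11}r_1r_2(\frac17-r_3^2)$. The averages follow from

$$
\langle r_1^{2i}r_2^{2j}r_3^{2n}\rangle=\frac{(2i-1)!!\,(2j-1)!!\,(2n-1)!!}{(2i+2j+2n+1)!!},
$$

and $T_6$ follows from Parseval's identity.

| | $\langle Y^6\rangle$ | $T_4$ | $T_6$ |
|---|---|---|---|
| sandwich | $6625/1001$ | $6480/5929$ | $40500/77077$ |
| quadrupole | $5625/1001$ | $2700/5929$ | $44100/77077$ |

At $\mathbf l=0$, the square bracket in Eq. (9) equals $263/98098$ for the quadrupole. For the sandwich it is larger by

$$
\frac{25}{1001}-\frac5{126}\cdot\frac{3780}{5929}+\frac7{216}\cdot\frac{3600}{77077}=\frac{25}{21021}.
$$

The remaining average is

$$
\langle Y^2(\mathbf l\cdot\mathbf r)^2\rangle=\frac{2l^2\,\mathrm{tr}\,Q^2+8|Q\mathbf l|^2}{105}=\frac{l^2}7+\frac8{105}|Q\mathbf l|^2.
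$$

## Appendix C: Comparison of the band and the cap

Here we prove the inequalities (15). Put $W=wV$. Note that $u_1<0<u_2$ and $x_1<x_2$.

**The bound on $K$.** Equation (14) gives $(W+k^2/2)'=-2xV$, so $W_2<W_1$. On the cap, $V=p+\lambda e^{-u}\le p+\lambda$. Integrating over the cap,

$$
\lambda(1-x_0^2)+\tfrac12K^2=2\int_{x_0}^1xV\,dx<2K+\lambda(1-x_0^2).
$$

Hence $K<4$.

**The position of $x_0$.** We have $dV/dk=-k/w$, with $V_1(K)=V_2(K)$ and $w_2<w_1$. Hence $V_2>V_1$, which means $u_2>|u_1|$ and $p_2>|p_1|$. Therefore

$$
x_0=\int_0^K\frac{dk}{|p_1|}>\int_0^K\frac{dk}{p_2}=1-x_0,
$$

so $x_0>1/2$.

**The inequalities for $z$ and $q$.** From $z=wp\tanh u$ we obtain

$$
\frac{dz}{dk}=2x\tanh u-2k+k\tanh^2u.
$$

This is larger on the cap than on the band. Since $z_1(K)=z_2(K)=0$, we get $z_2<z_1$. Then $q^2=Wz$ gives $q_2^2<q_1^2$, and so $\varrho=w_2q_2/(w_1|q_1|)<1$.

**Monotonicity of $\varrho$.** Let

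$$
\tau=\frac{d\log a}{dk}=\frac{4x}q-\frac{Wk}{q^2}.
$$

We need $\tau_2>\tau_1$. Equation (14) gives $dx/dk=-w/q$, $dq/dk=2x-Wk/q$ and $dW/dk=2xW/q-k$. Differentiating $\tau$ and eliminating $W$, we find

$$
\frac{d\tau}{dk}=-2\tau^2+\frac\tau k-\frac{4x}{kq}-\frac B{q^2},\qquad B=4+12x^2-k^2-10x\tau q. \tag{C1}
$$

Suppose that $\tau_1=\tau_2$ at some $k$. The common value $\tau$ is negative, because $q_1<0$. Consequently

$$
B_1<4+12x_1^2-k^2<4+12x_2^2-k^2<B_2.
$$

We claim that $B_2>0$. For $k\le4x_2$ this follows from the last inequality. For $k>4x_2$, the bound $V>p$ gives $-\tau q_2>k-4x_2$, and so

$$
B_2>4(1-x_2^2)+(k-4x_2)(6x_2-k).
$$

Since $k<4$ and $x_2>1/2$, we have $0<k-4x_2<4(1-x_2)$ and $6x_2-k>-1$. Hence $B_2>4x_2(1-x_2)>0$.

Together with $q_2^2<q_1^2$, these bounds give $B_2/q_2^2>B_1/q_1^2$. Also $x_2/q_2>0>x_1/q_1$. Equation (C1) thus shows that $\tau_2-\tau_1$ has a negative derivative at each of its zeros.

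If $\tau_2\le\tau_1$ held anywhere, then $\tau_2<\tau_1$ would hold from there up to $K$. The ratio $\varrho$ would decrease to its limit 1, contradicting $\varrho<1$. So $\tau_2>\tau_1$ on $(0,K)$, that is, $d\varrho/dk>0$.
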